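\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\U}[1]{\mathbf{u}_{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\title{Explicit SoS lower bounds from polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinur, Filmus, Harsha and Tulsiani used Ramanujan complexes to construct explicit 3XOR instances that are far from satisfiable, yet are not refuted by $O(\sqrt{\log n})$ levels of the Sum-of-Squares hierarchy. We give a short, self-contained proof of their theorem, which extends to $\Omega(\log n/\log\log n)$ levels.

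Our instances are given by a formula. They encode one equation, $f_a(b)+g_b(a)=(ab)^{q/2}$, relating low-degree polynomials on the rows and columns of the grid $\F_q\times\F_q$. The analysis uses polynomial interpolation and Parseval's identity. It needs no expanders, no random instances and no lower bound on refutation width.
\end{abstract}

\section{Introduction}

Random 3XOR instances are far from satisfiable, but the Sum-of-Squares (SoS) hierarchy needs linearly many levels to refute them~\cite{Gri01,Sch08}. Dinur, Filmus, Harsha and Tulsiani~\cite[Theorem 1.1]{DFHT21} showed that instances with a constant gap can also be constructed deterministically, if one asks only to fool $O(\sqrt{\log n})$ levels. We give an elementary proof of this result, in the following form.

\begin{theorem}\label{thm:main}
A deterministic polynomial-time algorithm constructs an infinite family of 3XOR instances with the following properties, where $n$ denotes the number of variables.
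\begin{itemize}
\item Every assignment violates at least a $1/64$ fraction of the constraints.
\item The SoS relaxation still has value $1$ after $\Omega(\log n/\log\log n)$ levels.
\end{itemize}
\end{theorem}

Since $\sqrt{\log n}=o(\log n/\log\log n)$, this contains the theorem of~\cite{DFHT21}, with $\mu=1/64$ and with perfect completeness. The family is also strongly explicit: each constraint can be computed from its index in time $\operatorname{polylog} n$.

\paragraph{Structured instances from a grid.}
Let $q$ be a power of two. Suppose that we try to place a polynomial $f_a$ on each row $a$ of the grid $\F_q\times\F_q$, and a polynomial $g_b$ on each column $b$, all of degree less than $q/4$, so that
\[
f_a(b)+g_b(a)=(ab)^{q/2}\qquad\text{at every point }(a,b).
\]
Locally, nothing goes wrong. If fewer than $q/4$ rows and columns have been filled in, then the next one has fewer than $q/4$ prescribed values, and we can interpolate them.

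Globally, a constant fraction of the equations must fail. The first term on the left has low degree in $b$, the second has low degree in $a$, and the right-hand side has high degree in both. This mismatch survives multiplication by a low-degree polynomial. If there were few errors, we could choose such a polynomial to vanish on all of them, and obtain a false identity.

To pass to 3XOR, we write each polynomial in the Hadamard code. This creates $2^{O(q\log q)}$ variables. Each of them is a function of a single row or column, so $\Omega(q)$ levels of SoS see only the local picture.

\paragraph{Relation to previous SoS gap constructions.}
The proof in~\cite{DFHT21} also plays local consistency against a global obstruction. It rests on the Ramanujan complexes of~\cite{LSV05}, on their injectivity radius and second cohomology, on cosystolic expansion~\cite{EK16}, on Gromov's filling inequality, and on the width method of Ben-Sasson and Wigderson~\cite{BW01}. Hopkins and Lin~\cite{HL22} reached $\Omega(n)$ levels by proving small-set expansion for quantum Tanner codes~\cite{LZ22}. Golowich and Kaufman~\cite{GK23} made that bound strongly explicit.

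Hopkins and Lin also report two lighter routes to about $\log n$ levels, and these are the closest earlier results to ours. One, due to Pratt, uses unique-neighbor expanders~\cite{AC02}. The other, due to Tulsiani, is a brute-force search for a hard instance of roughly logarithmic size. The search is quick to describe, but its correctness relies on the whole lower bound for random 3XOR. That means a union bound for expansion, a tail bound for soundness, a width lower bound, and a conversion of width into SDP vectors. Of these steps we keep only a short form of the last. Our contribution is this simplification: we do not improve on the number of levels in these works, and, unlike the instances of~\cite{DFHT21,HL22}, ours do not have bounded degree.

The tools we use are classical. Multiplying by an error-locator polynomial is the method of Welch and Berlekamp~\cite{WB86}, and Polishchuk and Spielman~\cite{PS94} applied it to row and column polynomials on a grid. The functions $f_a(b)+g_b(a)$ form a dual tensor code, the kind of local code used in~\cite{LZ22}. Encoding labels in the Hadamard code goes back to~\cite{ALMSS98}, and Khot~\cite{Kho01} used it for linear constraints. Decoding by squared Fourier coefficients is H{\aa}stad's technique~\cite{Has01}. Tulsiani~\cite{Tul09} showed how to carry out such reductions inside the SoS hierarchy. The vectors in Lemma~\ref{lem:vectors} are those of Grigoriev and Schoenebeck~\cite{Gri01,Sch08}. Everything we need from these sources is proved below.

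\paragraph{Open directions.}
Two changes to the construction might give more levels.
\begin{description}
\item[A shorter encoding] The number of variables is exponential in $q$ only because of the Hadamard code. Does some encoding of polynomial length have an equally short analysis?
\item[A sparser grid] Rows and columns meet along the edges of a complete bipartite graph. Is there an elementary analog of Proposition~\ref{prop:global} on a bounded-degree expander? This could lead to a simple proof of the theorem of Hopkins and Lin.
\end{description}

\section{Preliminaries}

\subsection{The Sum-of-Squares hierarchy}

A 3XOR instance on variables $v_1,\dots,v_n$ is a list of constraints $\sum_{i\in T}v_i=\gamma_T$ over $\F_2$, each with $|T|=3$. We use the same relaxation as~\cite{DFHT21}. At level $t\ge3$, a solution consists of unit vectors $\U{S}$, one for each $S\subseteq[n]$ with $|S|\le t$, such that $\ip{\U{S},\U{S'}}$ depends only on the symmetric difference $S\Delta S'$. Its value is the average, over the constraints, of
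\[
\tfrac12+\tfrac12(-1)^{\gamma_T}\ip{\U{T},\U{\emptyset}}.
\]
Level $t$ fails to refute the instance if some solution has value $1$. In that case the lower levels fail too.

We obtain solutions from the following standard lemma, whose short proof is in Appendix~\ref{app:vectors}.

\begin{lemma}\label{lem:vectors}
Let $\varphi$ assign a value in $\{0,1,-1\}$ to each subset of $[n]$ of size at most $3t$. Suppose that $\varphi(\emptyset)=1$ and that
\begin{equation}\label{eq:mult}
\varphi(S\Delta T)=\varphi(S)\varphi(T)\qquad\text{whenever }\varphi(S)\neq0\text{ and }|S\cup T|\le3t.
\end{equation}
Then there are unit vectors $\U{S}$, for $|S|\le t$, with $\ip{\U{S},\U{T}}=\varphi(S\Delta T)$.
\end{lemma}

\subsection{Polynomials}

Throughout, $q\ge64$ is a power of two, $\F=\F_q$ and $d=q/4$. Let $P$ be the space of univariate polynomials over $\F$ of degree less than $d$.

We use two forms of Lagrange interpolation. First, any values prescribed at $d$ or fewer points of $\F$ are attained by some $f\in P$. Second, every function $\F\to\F$ or $\F^2\to\F$ is given by a unique polynomial of degree less than $q$ in each variable.

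\subsection{The Hadamard code}

Regard $P$ as a vector space over $\F_2$, and let $W$ be the space of $\F_2$-linear maps $P\to\F_2$. The Hadamard encoding of $f\in P$ is the table $w\mapsto w(f)$, indexed by $w\in W$. The sum of its entries at $w$ and $w+u$ equals $u(f)$. As far as such sums are concerned, an arbitrary table behaves like the encoding of a random polynomial.

\begin{lemma}\label{lem:hadamard}
For every $h\colon W\to\F_2$ there is a distribution on $f\in P$ with the following property. For each $u\in W$, the bit $u(f)$ has the same distribution as $h(w)+h(w+u)$, where $w\in W$ is uniform.
\end{lemma}

\begin{proof}
The characters of $W$ are the functions $w\mapsto(-1)^{w(f)}$ for $f\in P$. Expand $(-1)^{h(w)}=\sum_f\hat h(f)(-1)^{w(f)}$. By orthogonality,
\[
\Ex_{w}\,(-1)^{h(w)+h(w+u)}=\sum_{f\in P}\hat h(f)^2(-1)^{u(f)}.
\]
Setting $u=0$ gives $\sum_f\hat h(f)^2=1$, so we may choose $f$ with probability $\hat h(f)^2$.
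\end{proof}

\section{Main result}

\subsection{Local and global structure of the grid}

A \emph{line} is one of the $q$ rows or $q$ columns of $\F\times\F$. Row $a$ and column $b$ meet at $(a,b)$. A \emph{labeling} of a set $U$ of lines assigns a polynomial $f_a\in P$ to each row $a$ in $U$, and a polynomial $g_b\in P$ to each column $b$ in $U$. It is \emph{valid} if
\begin{equation}\label{eq:grid}
f_a(b)+g_b(a)=(ab)^{2d}
\end{equation}
whenever both row $a$ and column $b$ belong to $U$.

The first proposition says that a few lines never reveal a contradiction.

\begin{proposition}\label{prop:local}
If $U\subseteq U'$ and $|U'|\le d$, then every valid labeling of $U$ extends to a valid labeling of $U'$. In particular, taking $U=\emptyset$, the set $U'$ has a valid labeling.
\end{proposition}

\begin{proof}
Add the lines one at a time. Equation~\eqref{eq:grid} prescribes the value of the new polynomial at fewer than $d$ distinct points, one for each labeled line that crosses the new line. Interpolate these values.
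\end{proof}

The second says that the grid as a whole is far from having a valid labeling.

\begin{proposition}\label{prop:global}
Every labeling of all $2q$ lines violates~\eqref{eq:grid} at $d^2=q^2/16$ or more points.
\end{proposition}

\begin{proof}
Suppose that fewer than $d^2$ points are violated. A polynomial $E(X,Y)$ of degree less than $d$ in each variable has $d^2$ coefficients, so some nonzero such $E$ vanishes at all violated points. Then
\[
E(a,b)f_a(b)+E(a,b)g_b(a)=(ab)^{2d}E(a,b)\qquad\text{for all }a,b\in\F.
\]
For each fixed $a$, the first term is a polynomial in $b$ of degree less than $2d$. Interpolating its coefficients as functions of $a$, we can write it as $A(a,b)$, where $\deg_XA<q$ and $\deg_YA<2d$. In the same way the second term is $B(a,b)$, where $\deg_XB<2d$ and $\deg_YB<q$. The polynomial $(XY)^{2d}E$ has degree less than $3d<q$ in each variable. By uniqueness of interpolation,
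\[
A+B=(XY)^{2d}E
\]
as polynomials. The right-hand side is a nonzero multiple of $(XY)^{2d}$, but no monomial of $A$ or $B$ is divisible by $(XY)^{2d}$. This is a contradiction.
\end{proof}

\subsection{Fooling $\Omega(\log n/\log\log n)$ levels of the SoS hierarchy}

\paragraph{Construction.}
Let $\Lambda$ be the set of the $q-1$ nonzero $\F_2$-linear maps $\F\to\F_2$. For $\lambda\in\Lambda$ and $c\in\F$, define $\lambda_c\in W$ by $\lambda_c(f)=\lambda(f(c))$. Since $P$ contains the constants, $\lambda_c\ne0$.

The variables are $x_{a,w}$, $y_{b,w}$ and $z_{a,b,\lambda}$, where $a,b\in\F$, $w\in W$ and $\lambda\in\Lambda$. For each $(a,b,\lambda,w)$ we impose two constraints, each on three distinct variables:
\begin{align}
x_{a,w}+x_{a,w+\lambda_b}+z_{a,b,\lambda}&=0,\label{eq:row}\\
y_{b,w}+y_{b,w+\lambda_a}+z_{a,b,\lambda}&=\lambda\bigl((ab)^{2d}\bigr).\label{eq:col}
\end{align}
(This lists every constraint exactly twice, which does not affect any fractions.)

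There are $n=2q^{d+1}+q^2(q-1)$ variables and at most $q^2n$ constraints. Thus $\log n=\Theta(q\log q)$, and so $q=\Theta(\log n/\log\log n)$. We represent $w$ by its values on an $\F_2$-basis of $P$. Constructing $\F$ and writing down any one constraint then takes time $\operatorname{poly}(q)$, and the whole instance takes time $n\cdot\operatorname{polylog}n$.

\paragraph{Soundness.}
We decode an assignment into a random labeling of the grid.

\begin{claim}[Soundness]\label{claim:sound}
Every assignment violates at least a $1/64$ fraction of the constraints.
\end{claim}

\begin{proof}
Fix an assignment. Draw each $f_a$ from the distribution that Lemma~\ref{lem:hadamard} gives for the table $w\mapsto x_{a,w}$, and each $g_b$ from the distribution for $w\mapsto y_{b,w}$. For fixed $(a,b,\lambda)$, the fractions of $w$ for which \eqref{eq:row} and \eqref{eq:col} are violated are then, respectively,
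\[
\Pr\bigl[\lambda(f_a(b))\ne z_{a,b,\lambda}\bigr]
\qquad\text{and}\qquad
\Pr\bigl[\lambda\bigl(g_b(a)+(ab)^{2d}\bigr)\ne z_{a,b,\lambda}\bigr].
\]
Put $e(a,b)=f_a(b)+g_b(a)+(ab)^{2d}$. If $\lambda(e(a,b))=1$, then one of these two events occurs. Hence the fraction of all constraints that are violated is at least
\[
\tfrac12\Pr\bigl[\lambda(e(a,b))=1\bigr],
\]
where now $a,b,\lambda$ are also chosen uniformly at random. Whichever labeling is drawn, $e(a,b)\neq0$ for at least $1/16$ of the points, by Proposition~\ref{prop:global}. A nonzero element of $\F$ is sent to $1$ by $q/2$ of the $q-1$ maps in $\Lambda$. The violated fraction is therefore at least $\frac12\cdot\frac1{16}\cdot\frac12=\frac1{64}$.
\end{proof}

\paragraph{Completeness.}
Say that row $a$ \emph{owns} the variables $x_{a,w}$ and $z_{a,b,\lambda}$, and that column $b$ owns the variables $y_{b,w}$. A labeling of a set of lines gives values to the variables they own:
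\[
x_{a,w}=w(f_a),\qquad z_{a,b,\lambda}=\lambda(f_a(b)),\qquad y_{b,w}=w(g_b).
\]
These values always satisfy~\eqref{eq:row}, and they satisfy~\eqref{eq:col} whenever \eqref{eq:grid} holds at $(a,b)$.

\begin{claim}[Completeness]\label{claim:complete}
The relaxation at level $t=\lfloor d/3\rfloor$ has value $1$.
\end{claim}

\begin{proof}
Let $S$ be a set of at most $d$ variables, and let $U(S)$ be the set of their owners, so that $|U(S)|\le d$. Consider the sum of the variables in $S$ under the valid labelings of $U(S)$, of which there is at least one. Define
\[
\varphi(S)=\begin{cases}(-1)^\gamma&\text{if the sum always equals }\gamma,\\0&\text{if the sum takes both values.}\end{cases}
\]
We get the same $\varphi(S)$ if we replace $U(S)$ by any $U\supseteq U(S)$ with $|U|\le d$. Indeed, by Proposition~\ref{prop:local}, the valid labelings of $U(S)$ are exactly the restrictions of the valid labelings of $U$.

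Clearly $\varphi(\emptyset)=1$. To check~\eqref{eq:mult}, suppose that $|S\cup T|\le3t\le d$ and $\varphi(S)=(-1)^\gamma$. Compute $\varphi(S)$, $\varphi(T)$ and $\varphi(S\Delta T)$ using the single set $U=U(S\cup T)$. Under every valid labeling of $U$, the sum over $S\Delta T$ equals $\gamma$ plus the sum over $T$. Hence $\varphi(S\Delta T)=(-1)^\gamma\varphi(T)$, as required.

Lemma~\ref{lem:vectors} now gives a solution at level $t$. A constraint with variable set $T$ and right-hand side $\gamma_T$ holds under every valid labeling of $U(T)$. So $\ip{\U{T},\U{\emptyset}}=\varphi(T)=(-1)^{\gamma_T}$, and the solution has value $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the instances above for $q=64,128,256,\dots$, and apply Claims~\ref{claim:sound} and~\ref{claim:complete}. The number of levels is $\lfloor q/12\rfloor=\Theta(\log n/\log\log n)$.
\end{proof}

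\appendix

\section{Proof of Lemma~\ref{lem:vectors}}\label{app:vectors}

\begin{proof}
For sets of size at most $t$, write $S\sim T$ if $\varphi(S\Delta T)\ne0$. This relation is reflexive and symmetric. Let $R,S,T$ be three such sets with $S\sim R$. The union of $S\Delta R$ and $R\Delta T$ has size at most $3t$, so~\eqref{eq:mult} gives
\begin{equation}\label{eq:triple}
\varphi(S\Delta T)=\varphi(S\Delta R)\,\varphi(R\Delta T).
\end{equation}
In particular, $\sim$ is transitive. Choose a representative $R$ of each equivalence class, and orthonormal vectors $\mathbf{e}_R$ indexed by these representatives. For $S$ in the class of $R$, let $\U{S}=\varphi(S\Delta R)\,\mathbf{e}_R$, which is a unit vector. If $S\not\sim T$, then $\ip{\U{S},\U{T}}=0=\varphi(S\Delta T)$. If $S\sim T$, then $\ip{\U{S},\U{T}}=\varphi(S\Delta T)$ by~\eqref{eq:triple}.
\end{proof}

\end{document}
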